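\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsfonts,cite}
\usepackage{epigraph}

\newcommand{\rmd}{{\rm d}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bet}{\boldsymbol{\eta}}
\newcommand{\Fs}{\mathbf{F}_{\mathsf s}}
\newcommand{\Fr}{F_{\mathsf r}}
\newcommand{\ent}{\mathsf{ent}}
\newcommand{\esc}{\mathsf{esc}}
\newcommand{\phys}{\mathsf{phys}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}

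\begin{document}

\title{Statistical determinism from the age of a trajectory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Drivas, Mailybaev and Raibekas proved that solutions of a scale-invariant differential equation, continued through a non-Lipschitz singularity by a random regularization, converge to a probability law that does not depend on the regularization. We give a short, self-contained proof of this theorem. It rests on one identity: a homogeneous function, the \textit{age}, eventually grows at unit rate along each outgoing trajectory. This identity expresses the distance from the singularity in terms of time and direction, and it also determines the limiting law of the direction. No analysis of an attractor in an extended phase space is needed.
\end{abstract}

\maketitle

\setlength{\epigraphwidth}{0.81\textwidth}
\setlength{\epigraphrule}{0pt}
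\epigraph{\it ``Une cause tr\`es petite, qui nous \'echappe, d\'etermine un effet consid\'erable que nous ne pouvons pas ne pas voir, et alors nous disons que cet effet est d\^u au hasard.''}{--- Henri Poincar\'e (1908)}

\section{Introduction}

A solution of an ordinary differential equation that arrives at a point where the vector field is not Lipschitz may have many ways to leave it. One can try to choose among them by smoothing the field at a small scale $\nu$ and letting $\nu$ tend to zero. For deterministic smoothings, this limit need not exist~\cite{DM}.

Drivas, Mailybaev and Raibekas~\cite{DMR} showed that the situation improves when the smoothing is random and the outgoing dynamics is chaotic. The solutions then converge in law, and the limit is determined by the singular equation alone. The purpose of this paper is to give a simpler proof of their theorem.

\subsection{Model}

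Fix $\alpha<1$ and write $\beta=1-\alpha>0$. The equation is
\begin{equation}\label{ode}
\frac{\rmd\bx}{\rmd t}=|\bx|^\alpha\big(\Fs(\by)+\Fr(\by)\,\by\big),\qquad \by=\frac{\bx}{|\bx|},\qquad \bx\in\R^d\setminus\{\mathbf 0\},
\end{equation}
where $\Fs$ is a $C^1$ tangent vector field on the sphere $\Sph$ and $\Fr$ is a $C^1$ real function on it. We call $\by$ the \textit{direction} of $\bx$. Let $X^s$ be the flow of $\Fs$ on the sphere, and let $\Phi^t$ be the flow of \eqref{ode} away from the origin. Homogeneity of the right-hand side gives
\begin{equation}\label{scaling}
\Phi^t(\nu\bx)=\nu\,\Phi^{t/\nu^\beta}(\bx),\qquad \nu>0.
\end{equation}

The theorem of \cite{DMR} is phrased in terms of the flow $Y^\tau$ of the auxiliary system
\begin{equation}\label{aux}
\frac{\rmd\by}{\rmd\tau}=w\Fs(\by),\qquad \frac{\rmd w}{\rmd\tau}=w-\beta\Fr(\by)w^2
\end{equation}
on $\Sph\times\R^+$, and of the maps $R_t(\by,w)=(t/w)^{1/\beta}\by$. Along a solution $\bx(t)$ of \eqref{ode} with direction $\by(t)$, one has $\rmd\by/\rmd t=|\bx|^{-\beta}\Fs(\by)$ and $\rmd|\bx|^\beta/\rmd t=\beta\Fr(\by)$. Differentiation then shows that
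\begin{equation}\label{dict}
Y^\tau\big(R_1^{-1}(\bx(0))\big)=\Big(\by(t),\ \frac{1+t}{|\bx(t)|^\beta}\Big),\qquad t=e^\tau-1.
\end{equation}
We use this relation only to translate the original hypothesis.

\subsection{Assumptions}

\subsubsection{(i) On physical measures}

An \textit{attractor} of $X^s$ is a set $\cA=\bigcap_{s\ge0}X^s(U)$, where the \textit{trapping region} $U$ is compact and $X^s(U)\subset\operatorname{int}U$ for all large $s$. An attractor is compact and invariant. Its \textit{basin}, the set of points whose forward orbits approach $\cA$, is open and invariant. We consider two attractors $\cA_\pm$, with basins $\cB_\pm$ and cones $\cD_\pm=\{r\by:\ r>0,\ \by\in\cB_\pm\}$, such that:
\begin{enumerate}
\item[(a)] $\cA_-=\{\by_-\}$ is a fixed point and $\Fr(\by_-)<0$;
\item[(b)] $\Fr>0$ on $\cA_+$;
\item[(c)] there is a probability measure $\mu_\phys$ such that Lebesgue-almost every $\by\in\cB_+$ satisfies
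\begin{equation}\label{generic}
\lim_{S\to\infty}\frac1S\int_0^S\psi(X^s\by)\,\rmd s=\int\psi\,\rmd\mu_\phys\quad\text{for all }\psi\in C(\Sph).
\end{equation}
\end{enumerate}
Taking $\psi=\operatorname{dist}(\cdot,\cA_+)$ shows that $\mu_\phys$ is carried by $\cA_+$. In \cite{DMR}, the attractor $\cA_+$ is also taken to be transitive and $\mu_\phys$ to be ergodic; we need neither property.

Fix $0<m<\min_{\cA_+}\Fr$, and put $\hat F=\max(\Fr,m)$ and $M=\max\hat F$. On the whole sphere, define
\begin{equation}\label{G}
G(\by)=\int_0^\infty\exp\Big[-\beta\int_0^{s_1}\hat F(X^{-s_2}\by)\,\rmd s_2\Big]\rmd s_1 .
\end{equation}
The integrand lies between $e^{-\beta Ms_1}$ and $e^{-\beta ms_1}$. Hence $G$ is continuous, by dominated convergence, and $1/(\beta M)\le G\le1/(\beta m)$. On the invariant set $\cA_+$ we have $\hat F=\Fr$, so there $G$ is the function used in \cite{DMR}. Introduce the probability measures
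\begin{equation}\label{rho}
\rmd\rho=\frac{\rmd\mu_\phys}{c\,G},\quad c=\int\frac{\rmd\mu_\phys}{G},\qquad\quad
\rmd\mu'_\phys(\by,w)=\delta\big(w-G(\by)\big)\,\rmd\rho(\by)\,\rmd w .
\end{equation}
Thus $\mu'_\phys$ is the law of $(\by,G(\by))$ when $\by$ has law $\rho$.

We call $|\bx|^\beta G(\bx/|\bx|)$ the \textit{age} of the point $\bx$. If $\Fr$ is replaced by $\hat F$ in \eqref{ode}, then every trajectory comes out of the origin, and the age is the time elapsed since it did so. A trajectory in $\cD_+$ eventually stays in the region where this replacement changes nothing. This observation gives our main tool.

\begin{proposition}[Age]\label{age}
Assume {\rm(b)} and {\rm(c)}. Let $\bx(t)$ solve \eqref{ode} with $\bx(0)\in\cD_+$, and let $\by(t)$ be its direction. There is a constant $b$, depending on $\bx(0)$, such that
\begin{equation}\label{clock}
|\bx(t)|^\beta\,G(\by(t))=t+b\qquad\text{for all large }t.
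\end{equation}
If $\by(0)$ satisfies \eqref{generic}, then also
\begin{equation}\label{logmean}
\lim_{L\to\infty}\frac1{\log L}\int_1^L\psi(\by(t))\,\frac{\rmd t}{t}=\int\psi\,\rmd\rho\quad\text{for all }\psi\in C(\Sph).
\end{equation}
\end{proposition}

\subsubsection{(ii) On convergence to equilibrium}

The last hypothesis of \cite{DMR} is the following.
\begin{enumerate}
\item[(d)] For every absolutely continuous probability measure $\lambda$ on $\cB_+\times\R^+$, the measures $(Y^\tau)_*\lambda$ converge weakly to $\mu'_\phys$ as $\tau\to\infty$.
\end{enumerate}
It makes no difference to require this only of compactly supported densities, since these are dense in $L^1$. Our proof also works under a variant that involves only directions and does not prescribe the limit.
\begin{enumerate}
\item[(d$'$)] For every random vector $\bxi$ with a density on $\cD_+$, the direction of $\Phi^t(\bxi)$ converges in law as $t\to\infty$.
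\end{enumerate}
Corollary~\ref{sync} shows that the two hypotheses are in fact equivalent.

\subsection{Formulation of the main result}

A stochastic regularization alters the solution while it passes within a distance of order $\nu$ from the origin, and releases it at a random point of $\cD_+$. We write $\mu^\nu_t$ for the law of the resulting solution at time $t$. The precise definition, taken from \cite{DMR}, is recalled in Section~\ref{sec_reg}.

\begin{theorem}[{Spontaneous stochasticity, \cite[Theorem 1.1]{DMR}}]\label{main}
Assume {\rm(a)--(c)} and either {\rm(d)} or {\rm(d$'$)}. For each $\bx_0\in\cD_-$ there is a time $0<t_b<\infty$ such that the solution of \eqref{ode} starting at $\bx_0$ is nonzero on $[0,t_b)$ and tends to $\mathbf 0$ as $t\nearrow t_b$. The measures
\begin{equation}\label{limit}
\mu_t=(R_{t-t_b})_*\,\mu'_\phys,\qquad t>t_b,
\end{equation}
have the following properties.
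\begin{itemize}
\item[(i)] For every stochastic regularization of type $\cA_-\to\cA_+$ and every $t>t_b$, the measures $\mu^\nu_t$ converge weakly to $\mu_t$ as $\nu\searrow0$. In particular, the limit is the same for all such regularizations.
\item[(ii)] Each $\mu_t$ is supported in $\cD_+$. One has $\mu_{t_2}=(\Phi^{t_2-t_1})_*\mu_{t_1}$ for $t_2>t_1>t_b$, and $\mu_t$ converges weakly to the Dirac mass at the origin as $t\searrow t_b$.
\end{itemize}
\end{theorem}

In words, $\mu_t$ is the law of the point that has age $t-t_b$ and a random direction with law $\rho$. It is not a Dirac mass unless $\mu_\phys$ is one.

The proof follows this description. The escape point has an age of order $\nu^\beta$, so the age at time $t$ tends to $t-t_b$, whatever the regularization does. The direction is unchanged by scaling, so its limit as $\nu\searrow0$ is a long-time limit at unit scale. Age and direction together determine the point.

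\subsection{Relation to earlier work}

The only previous proof of Theorem~\ref{main} that we know is the one in \cite{DMR}; our references follow the numbering of its arXiv version. That proof first establishes generalized synchronization for system \eqref{aux}, in Proposition~1.1. This involves a continuity lemma for $G$, the solution and asymptotic analysis of the equation for $w$, the construction of an attractor in $\Sph\times\R^+$, and the theory of time changes of flows. The regularized measures are then transported by conjugating $\Phi^t$ with $Y^\tau$. The blowup statement is quoted from \cite{DM}.

Here the synchronization analysis is replaced by the exact identity \eqref{clock}, which is a change of variable in one integral. The truncation $\hat F$ is what makes this identity available on the whole basin, where the regularized solutions lie, and not just on the attractor. The formula for the limit comes from the same identity. No result of \cite{DMR} or \cite{DM} is assumed.

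Several ingredients are borrowed. The integral \eqref{G} on $\cA_+$ is from \cite{DMR}, as is the use of scaling and $L^1$ continuity to reduce the inviscid limit to a long-time limit for one fixed density. Proposition~\ref{polar} is from \cite{DM}, and we repeat its short proof. The age is the time-reversed analogue of the settling-time function of a finite-time stable homogeneous system; see Bhat and Bernstein~\cite{BB}. The weight $1/G$ in \eqref{rho} is an instance of the classical formula for time changes \cite[Ch.~10]{CFS}, although we obtain it directly.

For Brownian perturbations, the study of selection by vanishing noise goes back to Bafico and Baldi~\cite{BaB}. In that setting, Pilipenko and Proske~\cite{PP} describe the exit from a singular point through the long-time limit of the direction in a model equation, a reduction similar to ours. Hypothesis (d) is studied for general flows by Newman and Ashwin~\cite{NA}, who call such measures \textit{attracting}. For spontaneous stochasticity in multi-scale models and its connection with turbulence, see \cite{MR,MM}.

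\subsection{Structure of the paper}

Section~\ref{sec_reg} solves \eqref{ode} in polar coordinates and defines the regularized solutions. Section~\ref{sec_more} states two by-products, which the main theorem does not use. The proofs are in Section~\ref{sec_proofs}; that of Theorem~\ref{main} is complete at the end of Section~\ref{sec_main}.

\section{Definition of regularized solutions}\label{sec_reg}

For $\bx_0=r_0\by_0$ with $r_0>0$ and $\by_0\in\Sph$, put
\begin{equation}\label{param}
\bet(s)=X^s(\by_0),\qquad r(s)=r_0\exp\int_0^s\Fr(\bet(\sigma))\,\rmd\sigma,\qquad t(s)=\int_0^s r(\sigma)^\beta\,\rmd\sigma .
\end{equation}

\begin{proposition}\label{polar}
The solution of \eqref{ode} starting at $\bx_0$ is given by $\bx(t(s))=r(s)\bet(s)$, $s\ge0$. If $\bx_0\in\cD_+$, it exists for all $t\ge0$ and stays in $\cD_+$. If $\bx_0\in\cD_-$, then $t_b=t(\infty)$ is finite, and $\bx(t)\to\mathbf 0$ and $\by(t)\to\by_-$ as $t\nearrow t_b$.
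\end{proposition}

\subsection{Entry point}

Let $\bx_0\in\cD_-$ and $0<\nu<|\bx_0|$. Denote by $t^\nu_\ent<t_b$ the first time at which $|\bx(t)|=\nu$, and by $\by^\nu_\ent$ the direction at that time. Since $|\bx(t)|$ is bounded away from zero on compact subintervals of $[0,t_b)$, Proposition~\ref{polar} gives
\begin{equation}\label{entry}
t^\nu_\ent\to t_b,\qquad \by^\nu_\ent\to\by_-\qquad\text{as }\nu\searrow0 .
\end{equation}

\subsection{Stochastic regularization}

\begin{definition}[{\cite[Definition 2]{DMR}}]
A \textit{stochastic regularization of type} $\cA_-\to\cA_+$ consists of a number $T>0$ and a continuous map $\Psi:\mathcal U_-\to L^1(\cD_+)$ whose values are probability densities, where $\mathcal U_-\subset\Sph$ is a neighborhood of $\by_-$.
\end{definition}

For small $\nu$, the regularized solution follows $\bx(t)$ until the time $t^\nu_\ent$. It restarts at the time $t^\nu_\esc=t^\nu_\ent+\nu^\beta T$ from the random point $\nu\bxi^\nu$, where $\bxi^\nu$ has density $f^\nu=\Psi(\by^\nu_\ent)$. From then on it obeys \eqref{ode}, so that
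\begin{equation}\label{munu}
\mu^\nu_t\ \text{ is the law of }\ \Phi^{t-t^\nu_\esc}(\nu\bxi^\nu),\qquad t\ge t^\nu_\esc .
\end{equation}

\section{Synchronization and convergence to equilibrium}\label{sec_more}

Although the proof of Theorem~\ref{main} bypasses the synchronization result \cite[Proposition~1.1]{DMR}, that result is also a consequence of Proposition~\ref{age}.

\begin{corollary}\label{sync}
Assume {\rm(b)} and {\rm(c)}. The graph $\cA'_+=\{(\by,G(\by)):\by\in\cA_+\}$ is an attractor of \eqref{aux} with basin $\cB_+\times\R^+$. Time averages along almost every orbit in this basin converge weakly to $\mu'_\phys$. Moreover, {\rm(d)} and {\rm(d$'$)} are equivalent.
\end{corollary}

Hypothesis (d$'$) is the easier one to check. The next criterion is proved in \cite[Proposition~4.1(i)]{DMR} by invariant manifold theory, under the additional restriction $\|\nabla\Fs\|<\beta F_0$. This restriction can be dropped.

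\begin{proposition}\label{const}
Assume {\rm(b)} and {\rm(c)}. Suppose that $\Fr$ equals a constant $F_0$ on $\cB_+$, and that $(X^s)_*\lambda\to\mu_\phys$ weakly as $s\to\infty$ for every absolutely continuous probability measure $\lambda$ on $\cB_+$. Then {\rm(d$'$)} holds, and hence so does {\rm(d)}.
\end{proposition}

\section{Proofs}\label{sec_proofs}

We write $\Rightarrow$ for convergence in law and use two elementary facts about it \cite[Ch.~1]{Bil}. If $A_n\Rightarrow A$ and $B_n-A_n\to0$ almost surely, then $B_n\Rightarrow A$ (Slutsky's lemma). If $A_n\Rightarrow A$ and a measurable map $h$ is continuous at $A$ almost surely, then $h(A_n)\Rightarrow h(A)$ (the mapping theorem).

\subsection{Proof of Proposition~\ref{polar}}

We have $\rmd(r\bet)/\rmd s=r\,\big(\Fs(\bet)+\Fr(\bet)\bet\big)$. Dividing by $\rmd t/\rmd s=r^{1-\alpha}$ gives \eqref{ode}. If $\by_0\in\cB_+$, then $\Fr(\bet(s))>m$ for large $s$, so $r(s)\to\infty$ and $t(\infty)=\infty$; the direction $\bet(s)$ stays in $\cB_+$. If $\by_0\in\cB_-$, then $\bet(s)\to\by_-$ and $\Fr(\bet(s))\to\Fr(\by_-)<0$. Hence $r(s)$ decays exponentially and $t(\infty)<\infty$. \qed

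\subsection{Proof of Proposition~\ref{age}}\label{sec_age}

Use the parametrization \eqref{param}, and choose $s_0\ge0$ such that $\Fr(\bet(s))>m$ for $s\ge s_0$. The function
\[
\hat r(s)=r(s_0)\exp\int_{s_0}^s\hat F(\bet(\sigma))\,\rmd\sigma,\qquad s\in\R,
\]
agrees with $r(s)$ for $s\ge s_0$. At the point $\by=\bet(s)$, the integrand in \eqref{G} equals $\hat r(s-s_1)^\beta/\hat r(s)^\beta$. Therefore, for $s\ge s_0$,
\[
r(s)^\beta\,G(\bet(s))=\int_{-\infty}^s\hat r(\sigma)^\beta\,\rmd\sigma=t(s)+b,\qquad\text{where}\quad b=\int_{-\infty}^{s_0}\hat r(\sigma)^\beta\,\rmd\sigma-t(s_0).
\]
This is \eqref{clock}.

Since $\rmd t=r^\beta\rmd s$, the same identity says that $\rmd t/(t+b)=\rmd s/G(\bet(s))$. Put $L=t(S)$ and apply \eqref{generic} to $\psi/G$. As $S\to\infty$,
\[
\int_{t(s_0)}^{L}\psi(\by(t))\,\frac{\rmd t}{t+b}=\int_{s_0}^S\frac{\psi(\bet(s))}{G(\bet(s))}\,\rmd s=cS\int\psi\,\rmd\rho+o(S).
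\]
The left side differs from $\int_1^L\psi(\by(t))\,\rmd t/t$ by a bounded amount. The case $\psi=1$ gives $\log L=cS+o(S)$, and dividing proves \eqref{logmean}. \qed

\subsection{Proof of Theorem~\ref{main}}\label{sec_main}

The blowup statement is contained in Proposition~\ref{polar}. Let $\bxi$ be a random vector with density $f=\Psi(\by_-)$, and let $\by(L)$ be the direction of $\Phi^L(\bxi)$. For $\theta>0$, define the continuous map
\[
P_\theta(\by)=R_\theta(\by,G(\by))=\big(\theta/G(\by)\big)^{1/\beta}\,\by ,\qquad \by\in\Sph,
\]
so that \eqref{limit} reads $\mu_t=(P_{t-t_b})_*\rho$.

\smallskip
\textit{Step 1: $\by(L)\Rightarrow\rho$ as $L\to\infty$.} Under (d), this is the first component of \eqref{dict}, because $R_1^{-1}(\bxi)$ has a density on $\cB_+\times\R^+$. Under (d$'$), the expectation $\E\,\psi(\by(L))$ has a limit for each $\psi\in C(\Sph)$. By (c), relation \eqref{logmean} holds almost surely. Taking expectations, by bounded convergence, shows that the logarithmic means of $\E\,\psi(\by(L))$ tend to $\int\psi\,\rmd\rho$. The limit must therefore have this value.

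\smallskip
\textit{Step 2: proof of} (i). Fix $t>t_b$. By \eqref{entry}, we have $t^\nu_\esc\to t_b$ and $\|f^\nu-f\|_{L^1}\to0$. Replacing $\bxi^\nu$ by $\bxi$ in \eqref{munu} changes the probability of any event by at most $\|f^\nu-f\|_{L^1}$. So it suffices to find the limit in law of
\[
\bz^\nu=\Phi^{t-t^\nu_\esc}(\nu\bxi)=\nu\,\Phi^{L_\nu}(\bxi),\qquad L_\nu=\frac{t-t^\nu_\esc}{\nu^\beta}\to\infty,
\]
where we used \eqref{scaling}. The direction of $\bz^\nu$ is $\by(L_\nu)$. For each value of $\bxi$, identity \eqref{clock} applies once $\nu$ is small enough, and gives
\[
|\bz^\nu|^\beta\,G(\by(L_\nu))=\nu^\beta\big(L_\nu+b(\bxi)\big)=t-t^\nu_\esc+\nu^\beta b(\bxi)\ \longrightarrow\ t-t_b .
\]
Since $G$ is bounded away from zero, $\bz^\nu-P_{t-t_b}(\by(L_\nu))\to0$ almost surely. By Step~1, the mapping theorem and Slutsky's lemma, $\bz^\nu\Rightarrow(P_{t-t_b})_*\rho=\mu_t$.

\smallskip
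\textit{Step 3: proof of} (ii). The measure $\mu_t$ is carried by the compact set $P_{t-t_b}(\cA_+)\subset\cD_+$. This set lies within distance $(\beta M(t-t_b))^{1/\beta}$ of the origin, which gives the limit as $t\searrow t_b$. Finally, \eqref{munu} gives $\mu^\nu_{t_2}=(\Phi^{t_2-t_1})_*\mu^\nu_{t_1}$ for small $\nu$. The map $\Phi^{t_2-t_1}$ is continuous on the open set $\cD_+$, which carries $\mu_{t_1}$. By (i) and the mapping theorem, the relation passes to the limit. \qed

\subsection{Proof of Corollary~\ref{sync}}

Put $q=G(\by)/w$. By \eqref{dict} and \eqref{clock}, every orbit of \eqref{aux} in $\cB_+\times\R^+$ satisfies
\begin{equation}\label{q}
q=\frac{t+b}{t+1}=1+(b-1)e^{-\tau}\qquad\text{for large }\tau .
\end{equation}
Hence $w-G(\by)\to0$, and the orbit approaches $\cA'_+$. Other orbits do not, since $\cB_+$ is open and invariant. As $\rmd\tau=\rmd t/(1+t)$, the claim about time averages follows from \eqref{logmean} applied to $\psi(\by)=\varphi(\by,G(\by))$, for bounded continuous $\varphi$ on $\Sph\times\R^+$. By \eqref{dict}, (d) implies (d$'$). Conversely, under (d$'$), Step~1 above applies to any density on $\cD_+$, and then $w-G(\by)\to0$ gives (d) by Slutsky's lemma.

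It remains to exhibit a trapping region. If $U$ is one for $\cA_+$, then the sets $X^s(U)$ shrink to $\cA_+$. So, for large $S$, the set $V=X^S(U)$ is a trapping region whose forward orbits stay in $\{\Fr>m\}$. For these orbits we may take $s_0=0$ in Section~\ref{sec_age}, and \eqref{q} holds for all $\tau\ge0$. In particular, $\cA'_+$ is invariant. Along orbits starting in the compact set $V'=\{(\by,w):\by\in V,\ |q-1|\le1/2\}$, the speed $\rmd s/\rmd\tau=w$ stays between two positive constants and $|q-1|\le e^{-\tau}/2$. Thus $V'$ is trapping and $\bigcap_{\tau\ge0}Y^\tau(V')=\cA'_+$. \qed

\subsection{Proof of Proposition~\ref{const}}

We condition on the initial radius; a similar device appears in \cite[Section~2.5]{NA}. By \eqref{param}, the direction of $\Phi^t(\bxi)$ is
\[
\by(t)=X^{s}\big(\bxi/|\bxi|\big),\qquad s=\frac1{\beta F_0}\log\Big(1+\frac{\beta F_0\,t}{|\bxi|^\beta}\Big).
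\]
Given $|\bxi|$, the time $s$ is deterministic and tends to infinity with $t$, while $\bxi/|\bxi|$ has a density on $\cB_+$ by Fubini's theorem. Hence $\E\big[\psi(\by(t))\,\big|\,|\bxi|\big]\to\int\psi\,\rmd\mu_\phys$ almost surely, for each $\psi\in C(\Sph)$. Bounded convergence gives (d$'$), and Corollary~\ref{sync} gives (d). \qed

\end{document}
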